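\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{exs}[thm]{Examples}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Strichartz estimates on the lattice]{Sharp Strichartz estimates for discrete Schr\"odinger operators with long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global-in-time Strichartz estimates for Schr\"odinger operators on $\Z^d$, $d\geq1$, with smooth potentials of arbitrary size and arbitrarily slow power decay. On each compact energy interval free of thresholds and eigenvalues, the estimates hold in the optimal range of the free operator, including the Keel--Tao endpoint. They follow from an $\ell^1\to\ell^\infty$ bound without loss for the outgoing part of the propagator.
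\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and $\ell^r=\ell^r(\Z^d)$, and let $\|\cdot\|$ be the norm of $\ell^2$. We study the time evolution generated by $H=H_0+V$, where
\[
H_0u[x]=-\frac12\sum_{|y-x|=1}u[y]
\]
and $V$ is a multiplication operator of the following type.

\begin{ass}\label{ass}
$V$ is the restriction to $\Z^d$ of a function $V\in C^\infty(\R^d;\R)$ which satisfies, for some $\mu>0$ and every multi-index $\alpha$,
\[
|\partial_x^\alpha V(x)|\leq C_\alpha\jb{x}^{-\mu-|\alpha|},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\]
\end{ass}

The Fourier transform $\F u(\xi)=(2\pi)^{-d/2}\sum_xe^{-ix\cdot\xi}u[x]$ turns $H_0$ into multiplication by $h_0$ on $\T^d=\R^d/2\pi\Z^d$, where
\[
h_0(\xi)=-\sum_{j=1}^d\cos\xi_j,\qquad v(\xi):=\nabla h_0(\xi)=(\sin\xi_1,\dots,\sin\xi_d).
\]
The critical values $-d,-d+2,\dots,d$ of $h_0$ are called thresholds. Eigenvalues of $H$ can accumulate only at thresholds \cite{BS}. We write $\Lambda$ for the open set obtained by removing the thresholds and the eigenvalues from $(-d,d)$.

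The Hessian of $h_0$ degenerates where some of the $\cos\xi_j$ vanish. The largest number of them that vanish at one point of $\{h_0=E\}$ is $\lfloor d-|E|\rfloor$. For a compact interval $\Gamma\subset(-d,d)$ we therefore set
\[
k(\Gamma)=\max_{E\in\Gamma}\lfloor d-|E|\rfloor,\qquad \sigma(\Gamma)=\frac d2-\frac{k(\Gamma)}6 .
\]
These numbers do not change when $\Gamma$ is slightly enlarged. Following \cite{KT}, we call $(q,r)\in[2,\infty]^2$ \emph{$\sigma$-admissible} if $(q,r,\sigma)\neq(2,\infty,1)$ and
\begin{equation}\label{adm}
\frac1q+\frac\sigma r\leq\frac\sigma2 .
\end{equation}

We now state the main result.

\begin{thm}\label{main}
Suppose Assumption \ref{ass}. Let $\Gamma\subset\Lambda$ be a compact interval of positive length, $E_H(\Gamma)$ its spectral projection, and $\sigma=\sigma(\Gamma)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Homogeneous estimates: Let $q,r\in[2,\infty]$ and $(q,r,\sigma)\neq(2,\infty,1)$. Then
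\begin{equation}\label{str}
\|e^{-itH}E_H(\Gamma)u\|_{L^q(\R;\ell^r)}\leq C\|u\|,\qquad u\in\ell^2,
\end{equation}
holds if and only if (\ref{adm}) holds.
\item Retarded estimates: If $\gamma\in C_c^\infty(\R)$ is supported in $\Gamma$ and $(q,r)$, $(\tilde q,\tilde r)$ are $\sigma$-admissible, then
\[
\Big\|\int_{-\infty}^te^{-i(t-s)H}\gamma(H)f(s)\,ds\Big\|_{L^q(\R;\ell^r)}\leq C\|f\|_{L^{\tilde q'}(\R;\ell^{\tilde r'})}.
\]
\item Resolvent estimates: If $\sigma>1$ and $r=2\sigma/(\sigma-1)$, then $(H-z)^{-1}$ is bounded from $\ell^{r'}$ to $\ell^r$ uniformly for $\operatorname{Re}z\in\Gamma$, $\operatorname{Im}z\neq0$.
\end{enumerate}
\end{thm}

The upper bounds come from the following dispersive estimate.

\begin{thm}\label{disp}
In the setting of Theorem \ref{main}, there are operators $P_\pm$, bounded on every $\ell^p$ and with $P_++P_-=I$, such that for all $\gamma\in C_c^\infty(\R)$ supported in $\Gamma$,
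\[
\|e^{-itH}\gamma(H)P_\pm\|_{\ell^1\to\ell^\infty}\leq C\jb{t}^{-\sigma},\qquad \pm t\geq0.
\]
\end{thm}

\begin{exs}
i) The potential $V[x]=Z\jb{x}^{-\mu}$ is allowed for all $Z\in\R$ and $\mu>0$. Since $\sigma(\Gamma)\geq d/3$, the estimate (\ref{str}) holds for every $\frac d3$-admissible pair.

ii) So is the Coulomb potential $V[x]=Z/|x|$, with any real value at $x=0$. For $d=3$, the exponent $\sigma$ at the energy $E$ equals $\frac32$ for $2<|E|<3$, $\frac43$ for $1<|E|\leq2$, $\frac76$ for $0<|E|<1$, and $1$ for $E=0$.
\end{exs}

Stefanov and Kevrekidis \cite{SK} obtained the decay rate $|t|^{-d/3}$ and the $\frac d3$-admissible Strichartz estimates for $H_0$. For $d=1$, short-range potentials are treated in \cite{PS}, \cite{EKT}. The closest results in higher dimensions are recent. Chen, Huang and Yao \cite{CHY} prove the free decay rate on $\Z^2$ for finitely supported potentials with regular thresholds, with the rate $|t|^{-5/6}$ away from thresholds. Muminov and Ruziboev \cite{MR} prove the free rate and the Strichartz estimates for $d\geq3$ when $V$ is small in a norm of Kato type. Uniform resolvent estimates for $H_0$, which apply to perturbations in $\ell^p$ for certain $p<d$, are given in \cite{TT} and \cite{C}; for $V=0$ the range in \cite{C} is larger than that of iii). These works include the thresholds, about which we claim nothing, but none of them covers $V[x]=Z\jb{x}^{-\mu}$ with $\mu\leq1$ and $Z\neq0$. For such potentials Mourre theory \cite{BS} and modified wave operators \cite{N}, \cite{T} are available, while global Strichartz estimates were, to our knowledge, open. For long-range perturbations on $\R^d$, see \cite{BT}, \cite{MMT}, \cite{Mi}.

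The difficulty peculiar to the lattice is the degeneracy of $h_0$. A long-range potential adds to the phase $th_0(\xi)$ a correction of size $t^{1-\mu}$ which couples the variables. The kernel is then no longer a product of one-dimensional integrals, and in three or more variables a small change of a degenerate phase can worsen the decay \cite{V}. We show that this does not happen for $h_0$.

In Section \ref{sec2} we write the outgoing evolution of a point source exactly as an oscillatory integral with a uniformly smooth amplitude. We use direction cutoffs and the time-decaying potentials of Kitada and Yajima \cite{KY}, both of which were employed on $\Z^d$ by Tadano \cite{T}. The bound on the amplitude is a radiation condition of the kind studied by Herbst and Skibsted \cite{HS}. Section \ref{sec3} contains the proofs of the theorems. The oscillatory integrals are estimated in Appendix \ref{app}, by means of the minimal exponent of a singularity.

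\section{Preliminaries}\label{sec2}

We begin with the estimate for oscillatory integrals, whose proof is postponed to Appendix \ref{app}.

\begin{prop}\label{osc}
Let $\Gamma\subset(-d,d)$ be a compact interval. There are $N,\delta,C>0$ such that
\[
\Big|\int_{\T^d}e^{i(x\cdot\xi-th_0(\xi)-t\psi(\xi))}a(\xi)\,d\xi\Big|\leq Ct^{-\sigma(\Gamma)}\|a\|_{C^N}
\]
for all $t\geq1$, $x\in\Z^d$, all smooth $a$ supported in $h_0^{-1}(\Gamma)$, and all $\psi\in C^\infty(\T^d;\R)$ with $\|\psi\|_{C^N}\leq\delta$.
\end{prop}

For the rest of this section we fix $\Gamma\subset\Lambda$ and $\gamma$ as in Theorem \ref{disp}. After decreasing $\mu$, we may assume that $\mu\in(0,1)$ is irrational.

For a unit vector $\omega$ we have $\|e^{\omega\cdot x}He^{-\omega\cdot x}-H\|\leq2d$. This gives the first of the kernel bounds
\begin{equation}\label{speed}
|e^{-itH}(x,z)|\leq\min\{1,e^{2d|t|-|x-z|}\},\qquad|\gamma(H)(x,z)|\leq C_N\jb{x-z}^{-N},
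\end{equation}
and the second follows from the first by Fourier inversion.

Let $v(D)=\F^*v\F$ and $A=\frac12(x\cdot v(D)+v(D)\cdot x)$. Then $B:=\F A\F^*$ is a self-adjoint first order differential operator on $\T^d$, and $\F H\F^*$ is a pseudodifferential operator of order $0$, equal to $h_0$ modulo order $-\mu$. Thus all iterated commutators of $H$ with $A$ are bounded, and $i[H,A]-|v(D)|^2$ is compact. The strict Mourre estimate therefore holds near each point of $\Lambda$; see \cite{BS}. We apply the minimal velocity estimate of Hunziker, Sigal and Soffer \cite[Theorem 1.1]{HSS} on finitely many intervals covering $\Gamma$. It gives $\vartheta>0$, independent of $\gamma$, such that for every $N$
\begin{equation}\label{HSS}
\|\one_{\{A\leq a+\vartheta t\}}e^{-itH}\gamma(H)\one_{\{A>a\}}\|\leq C_Nt^{-N},\qquad t>0,\ a\in\R .
\end{equation}

The operator $A$ couples only nearest neighbours, with coefficients $O(\jb{x})$. Hence $\|A^n\one_{\{|x|\leq\lambda\}}\|\leq(C_0\lambda)^n$ for $\lambda\geq1$ and $n=\lfloor\lambda\rfloor$. With $C_1=2C_0$, this implies
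\begin{equation}\label{Ax}
\|\one_{\{|A|\geq C_1\lambda\}}\one_{\{|x|\leq\lambda\}}\|\leq2^{1-\lambda},\qquad\lambda\geq1.
\end{equation}

Take $\rho\in C^\infty(\R;[0,1])$ with $\rho(s)+\rho(-s)=1$ and $\rho(s)=0$ for $s\leq-1$, and put $c=\vartheta/(64d)$. We define
\begin{align*}
p_\pm(y,\xi)&=\rho\Big(\pm\frac{y\cdot v(\xi)}{c\jb{y}}\Big),\\
P_\pm u[x]&=(2\pi)^{-d}\sum_{y\in\Z^d}\int_{\T^d}e^{i(x-y)\cdot\xi}p_\pm(y,\xi)\,d\xi\;u[y].
\end{align*}
Then $P_++P_-=I$. The functions $p_\pm(y,\cdot)$ are bounded in $C^\infty(\T^d)$, so the kernels of $P_\pm$ are $O(\jb{x-y}^{-\infty})$. In particular $P_\pm$ and $P_\pm^*$ are bounded on every $\ell^p$.

Let $\delta_y$ be the indicator function of $y\in\Z^d$. For $t\geq0$ we write
\[
u(t)=e^{-itH}\gamma(H)P_+\delta_y,\qquad R=\jb{y},\qquad\tau=R+t .
\]
All estimates in the rest of this section are uniform in $y$ and $t\geq0$. By (\ref{speed}),
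\begin{equation}\label{init}
|u(0)[x]|\leq C_N\jb{x-y}^{-N}.
\end{equation}

\begin{lem}\label{escape}
There is $c_1>0$ such that $\|\one_{\{|x|\leq c_1\tau\}}u(t)\|=O(\tau^{-\infty})$.
\end{lem}

\begin{proof}
We may assume that $\tau$ is large. If $t\leq R/(16d)$, then (\ref{speed}) and (\ref{init}) give $\|\one_{\{|x|\leq R/8\}}u(t)\|=O(R^{-\infty})$, which suffices.

For larger $t$ we need the bound
\begin{equation}\label{S1}
\|\one_{\{A\leq-L\}}P_+\delta_y\|=O(L^{-\infty}),\qquad L\geq2cR .
\end{equation}
The unitary map $e^{iy\cdot\xi}\F$ sends $P_+\delta_y$ to $p:=(2\pi)^{-d/2}p_+(y,\cdot)$, and it transforms $A/R$ into $m+B/R$, where $m(\xi)=y\cdot v(\xi)/R$. Note that $m\geq-c$ on $\supp p$. Thus
\[
w(z)=\sum_{j<N}\big(-R^{-1}(m-z)^{-1}B\big)^j(m-z)^{-1}p
\]
is holomorphic in $\operatorname{Re}z<-c$, and $(m+B/R-z)w(z)=p+O(R^{-N})$ locally uniformly there. Consequently
\[
(m+B/R-z)^{-1}p=w(z)+O(R^{-N}|\operatorname{Im}z|^{-1}).
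\]
The holomorphic term contributes nothing to the Helffer--Sj\"ostrand formula, so $f(A/R)P_+\delta_y=O(R^{-\infty})$ for every $f\in C_c^\infty((-\infty,-c))$. We also have $\one_{\{|A|\geq2C_1R\}}P_+\delta_y=O(R^{-\infty})$ by (\ref{Ax}) with $\lambda=2R$. Hence the left side of (\ref{S1}) is $O(R^{-N})$. It is also $O((R/L)^N)$, because $\|A^NP_+\delta_y\|\leq C_NR^N$. The geometric mean of these bounds gives (\ref{S1}).

Now let $t\geq R/(16d)$ and $L=\vartheta t/2$. Then $L\geq2cR$, and $L$ is comparable to $\tau$. From (\ref{S1}) and (\ref{HSS}) with $a=-L$ we get $\|\one_{\{A\leq L\}}u(t)\|=O(\tau^{-\infty})$. The lemma follows from (\ref{Ax}) with $\lambda=L/C_1$.
\end{proof}

The next lemma localizes $u(t)$ in the free energy.

\begin{lem}\label{energy}
If $\tilde\gamma\in C_c^\infty(\R)$ equals $1$ near $\Gamma$, then
\[
\|(1-\tilde\gamma(H_0))u(t)\|=O(\tau^{-\infty}).
\]
\end{lem}

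\begin{proof}
On $\{|x|\leq c_1\tau/2\}$ the bound follows from Lemma \ref{escape} and the rapid decay of the kernel of $\tilde\gamma(H_0)$. For the complement it is enough to show that $\jb{x}^N(1-\tilde\gamma(H_0))\gamma(H)$ is bounded for every $N$.

For $z$ in a small complex neighbourhood of $\Gamma$, the function $h_0-z$ has no zeros on $\supp(1-\tilde\gamma\circ h_0)$. Finitely many steps of the elliptic parametrix construction on $\T^d$ give bounded operators $G(z)$ and $K(z)$, holomorphic in $z$, such that
\[
1-\tilde\gamma(H_0)=G(z)(H-z)+\jb{x}^{-N}K(z).
\]
We multiply on the right by $(H-z)^{-1}$ and use the Helffer--Sj\"ostrand formula for $\gamma(H)$. The term $G(z)$ drops out, and the claim follows.
\end{proof}

Let $\chi\in C^\infty(\R^d;[0,1])$ vanish for $|x|\leq1$ and equal $1$ for $|x|\geq2$. We set
\[
W(t,x)=V(x)\chi\Big(\frac{2x}{c_1\tau}\Big).
\]
Then $V-W$ is supported in $\{|x|\leq c_1\tau\}$ and
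\begin{equation}\label{W}
|\partial_x^\alpha W(t,x)|\leq C_\alpha(\tau+|x|)^{-\mu-|\alpha|}.
\end{equation}
We solve the Hamilton--Jacobi equation for $W$ up to an integrable error, by the iteration of Buslaev and Matveev \cite{BM}.

\begin{lem}\label{phase}
There is a real function $\varphi(t,\xi)=y\cdot\xi+th_0(\xi)+S(t,\xi)$, with $S$ smooth on $[0,\infty)\times\T^d$, such that
\[
|\partial_\xi^\beta S|\leq C_\beta t^{1-\mu},\qquad|\partial_\xi^\beta\mathcal E|\leq C_\beta\tau^{-1-\mu}
\]
for all $\beta$, where $\mathcal E:=\partial_t\varphi-h_0-W(t,\nabla_\xi\varphi)$.
\end{lem}

\begin{proof}
In this proof, $O(\cdot)$ refers to all $C^N(\T^d)$ norms. Put $S_0=0$ and
\[
S_{n+1}(t,\xi)=\int_0^tW\big(s,y+sv(\xi)+\nabla_\xi S_n(s,\xi)\big)\,ds .
\]
Induction and (\ref{W}) give $\partial_tS_n=O(\tau^{-\mu})$ and $S_n=O(t^{1-\mu})$. Let $D_n=S_{n+1}-S_n$. By the mean value formula, $\partial_tD_n=O(\tau^{-1-\mu})\cdot\nabla_\xi D_{n-1}$. Hence $D_n=O(\tau^{1-(n+1)\mu})$ as long as $(n+1)\mu<1$, and $D_n=O(1)$ for the first $n$ with $(n+1)\mu>1$. For this $n$ we take $S=S_{n+1}$. Then $\mathcal E=-\partial_tD_{n+1}=O(\tau^{-1-\mu})$.
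\end{proof}

The following proposition shows that $\varphi$ carries all the oscillation of $\F u(t)$.

\begin{prop}\label{amp}
The functions $b(t,\cdot)=e^{i\varphi(t,\cdot)}\F u(t)$, $t\geq0$, $y\in\Z^d$, form a bounded subset of $C^\infty(\T^d)$.
\end{prop}

\begin{proof}
We estimate the Sobolev norms $\|b\|_{H^N}$. They are finite by (\ref{speed}), and bounded at $t=0$ by (\ref{init}). The Schr\"odinger equation becomes
\begin{equation}\label{beq}
i\partial_tb=\mathcal Lb-\mathcal Eb+g,
\end{equation}
where
\[
\mathcal L=e^{i\varphi}\F W\F^*e^{-i\varphi}-W(t,\nabla_\xi\varphi),\qquad g=e^{i\varphi}\F(V-W)u(t).
\]
All $\xi$-derivatives of $\varphi$ of positive order are $O(\tau)$, and $|x|\leq c_1\tau$ on the support of $V-W$. Thus Lemma \ref{escape} gives $\|g\|_{H^N}=O(\tau^{-\infty})$. The operator $\mathcal L$ is self-adjoint on $L^2(\T^d)$. We claim that
\begin{equation}\label{comm}
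\|[\partial_\xi^\alpha,\mathcal L]b\|_{L^2}\leq C_\alpha\tau^{-1-\mu}\|b\|_{H^{|\alpha|}}.
\end{equation}

Splitting $W$ into pieces supported where $|x|\sim2^j\tau$, $j\geq0$, we obtain from (\ref{W})
\begin{equation}\label{What}
W(t,x)=\int_{\R^d}e^{i\eta\cdot x}\hat W(t,\eta)\,d\eta,\qquad\int\jb{\tau\eta}^M|\hat W(t,\eta)|\,d\eta\leq C_M\tau^{-\mu}
\end{equation}
for all $M$. Omitting the variable $t$, we therefore have
\[
\mathcal Lb(\xi)=\int\big(e_1(\xi,\eta)b(\xi-\eta)-e_2(\xi,\eta)b(\xi)\big)\hat W(\eta)\,d\eta,
\]
with $e_1=e^{i(\varphi(\xi)-\varphi(\xi-\eta))}$ and $e_2=e^{i\eta\cdot\nabla\varphi(\xi)}$. Taylor's formula shows that
\[
|\partial_\xi^\beta e_2|\leq C_\beta\jb{\tau\eta}^{|\beta|},\qquad|\partial_\xi^\beta(e_1-e_2)|\leq C_\beta\tau|\eta|^2\jb{\tau\eta}^{|\beta|}.
\]
The function $[\partial_\xi^\alpha,\mathcal L]b$ is a linear combination, over $0\neq\beta\leq\alpha$, of the integrals against $\hat W$ of
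\[
\partial_\xi^\beta(e_1-e_2)\,b_\beta(\xi-\eta)+\partial_\xi^\beta e_2\,\big(b_\beta(\xi-\eta)-b_\beta(\xi)\big),\qquad b_\beta:=\partial_\xi^{\alpha-\beta}b .
\]
Since $\beta\neq0$, we have $\|b_\beta(\cdot-\eta)-b_\beta\|_{L^2}\leq C|\eta|\|b\|_{H^{|\alpha|}}$. So the displayed function has $L^2$ norm at most $C\tau^{-1}\jb{\tau\eta}^{|\alpha|+2}\|b\|_{H^{|\alpha|}}$, and (\ref{What}) yields (\ref{comm}).

From (\ref{beq}), (\ref{comm}) and Lemma \ref{phase} we conclude that
\[
\frac d{dt}\|b\|_{H^N}^2\leq C_N\tau^{-1-\mu}\big(1+\|b\|_{H^N}^2\big).
\]
Gronwall's inequality completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{disp}}\label{sec3}

Let $\Gamma'\subset\Lambda$ be a compact interval which contains $\Gamma$ in its interior and satisfies $\sigma(\Gamma')=\sigma$. We fix a real $\tilde\gamma\in C_c^\infty(\R)$, supported in $\Gamma'$ and equal to $1$ near $\Gamma$.

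\subsection{The dispersive estimate}

\begin{proof}[Proof of Theorem \ref{disp}]
Complex conjugation commutes with $H$ and exchanges $P_+$ and $P_-$, so we only treat the upper sign. We must show that $|u(t)[x]|\leq C\jb{t}^{-\sigma}$ uniformly in $x$ and $y$. For bounded $t$ this follows from $\|u(t)\|\leq C$. For large $t$, Lemma \ref{energy} gives
\[
u(t)[x]=(2\pi)^{-\frac d2}\int_{\T^d}e^{i((x-y)\cdot\xi-th_0(\xi)-S(t,\xi))}\tilde\gamma(h_0(\xi))b(t,\xi)\,d\xi+O(t^{-\infty}).
\]
The amplitude is bounded in $C^\infty(\T^d)$ by Proposition \ref{amp}, and $\|S/t\|_{C^N}\leq C_Nt^{-\mu}$ by Lemma \ref{phase}. Proposition \ref{osc}, applied to $\Gamma'$ with $\psi=S/t$, gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Here $P_\pm$ denote the operators given by Theorem \ref{disp} for the interval $\Gamma'$.

\begin{proof}[Proof of i), sufficiency]
The operators $U_\pm(t)=P_\pm^*e^{-itH}\tilde\gamma(H)$ are uniformly bounded on $\ell^2$, and
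\[
U_\pm(t)U_\pm(s)^*=P_\pm^*e^{-i(t-s)H}\tilde\gamma(H)^2P_\pm .
\]
For $\pm(t-s)\geq0$, the $\ell^1\to\ell^\infty$ norm of this operator is at most $C\jb{t-s}^{-\sigma}$ by Theorem \ref{disp}. Taking adjoints gives the same bound for the other sign of $t-s$. By the theorem of Keel and Tao \cite[Theorem 1.2]{KT}, these two properties imply that $U_\pm$ maps $\ell^2$ boundedly to $L^q(\R;\ell^r)$ for every $\sigma$-admissible pair. Since $U_+(t)+U_-(t)=e^{-itH}\tilde\gamma(H)$, we obtain (\ref{str}).
\end{proof}

\begin{proof}[Proof of i), necessity]
As in \cite[Theorem 2.4]{MR}, we translate the potential to infinity. If (\ref{str}) holds, it holds with the same constant for $H_a=H_0+V(\cdot+a)$, $a\in\Z^d$. As $|a|\to\infty$, $H_a$ tends strongly to $H_0$, which has no eigenvalues. Thus $e^{-itH_a}E_{H_a}(\Gamma)\to e^{-itH_0}E_{H_0}(\Gamma)$ strongly, and Fatou's lemma gives (\ref{str}) for $H_0$.

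We next use a Knapp example. Let $k=k(\Gamma)$, and choose $\xi^0$ with $h_0(\xi^0)\in\Gamma$ and $\cos\xi_j^0=0$ for $j\leq k$. If $k=0$, we take $h_0(\xi^0)$ in the interior of $\Gamma$. Let $\Omega$ be the box centred at $\xi^0$ with sides $\varepsilon^{1/3}$ in the first $k$ directions and $\varepsilon^{1/2}$ in the others, so that $|\Omega|=\varepsilon^\sigma$. If $k\geq1$, then $|\partial_1h_0(\xi^0)|=1$, and we shift $\Omega$ in the first direction by a fixed multiple of $\varepsilon^{1/3}$ so that $h_0(\Omega)\subset\Gamma$ for small $\varepsilon$.

On $\Omega$, the function $h_0$ differs from its linearization at $\xi^0$ by $O(\varepsilon)$. Let $\F u=\one_\Omega$. For a small $c'>0$ and $|t|\leq c'/\varepsilon$, it follows that $|e^{-itH_0}u[x]|\geq c'\varepsilon^\sigma$ at no fewer than $c'\varepsilon^{-\sigma}$ points $x$ around $tv(\xi^0)$. Hence $\varepsilon^{\sigma-\sigma/r-1/q}\leq C\varepsilon^{\sigma/2}$. Letting $\varepsilon\to0$ gives (\ref{adm}).
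\end{proof}

\begin{proof}[Proof of ii)]
By (\ref{str}) and its dual, the estimate holds with $\int_{-\infty}^t$ replaced by $\int_\R$. The Christ--Kiselev lemma \cite{CK} then gives ii) unless $q=\tilde q=2$. In that case $\sigma>1$, and by the inclusions between the $\ell^p$ spaces we may assume $r=\tilde r=2\sigma/(\sigma-1)$.

We separate the two directions of propagation, as in \cite{HZ}. For $j\in\Z$ let
\[
T_j(f,g)=\iint_{2^j\leq t-s<2^{j+1}}\big(e^{-i(t-s)H}\gamma(H)P_+f(s),g(t)\big)\,ds\,dt,
\]
and consider the inequality
\[
|T_j(f,g)|\leq C2^{-j(\sigma-1-\sigma/r_1-\sigma/r_2)}\|f\|_{L^2(\R;\ell^{r_1'})}\|g\|_{L^2(\R;\ell^{r_2'})}.
\]
To prove it, we may assume that $f$ and $g$ are supported in time intervals of length $O(2^j)$. For $r_1=r_2=\infty$ it follows from Theorem \ref{disp}, since $t>s$. If one of $r_1,r_2$ is $2$ and the other lies in $[2,r)$, it follows from the dual of (\ref{str}) and H\"older's inequality in time. By interpolation it holds for all $(r_1,r_2)$ near $(r,r)$. This is the conclusion of \cite[Lemma 4.1]{KT}, and the bilinear interpolation in \cite[Section 6]{KT} derives from it
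\[
\sum_j|T_j(f,g)|\leq C\|f\|_{L^2(\R;\ell^{r'})}\|g\|_{L^2(\R;\ell^{r'})}.
\]
This proves ii) with $P_+f$ in place of $f$ on the left. For $P_-f$, the same argument bounds the integral $\int_t^\infty$, and we subtract it from $\int_\R$.
\end{proof}

\begin{proof}[Proof of iii)]
We use an argument of Duyckaerts (see \cite{TT}). By duality we may assume $\operatorname{Im}z>0$. Apply ii) for $\Gamma'$ and $\tilde\gamma$, with both pairs equal to $(2,r)$, to $f(s)=\one_{\{s\leq0\}}e^{-izs}u$. For $t\leq0$ the integral equals $-ie^{-izt}(H-z)^{-1}\tilde\gamma(H)u$. Cancelling the $L^2(-\infty,0)$ norm of $e^{-izt}$, we get
\[
\|(H-z)^{-1}\tilde\gamma(H)u\|_{\ell^r}\leq C\|u\|_{\ell^{r'}}.
\]
For $\operatorname{Re}z\in\Gamma$, the remaining part $(H-z)^{-1}(1-\tilde\gamma(H))$ is uniformly bounded on $\ell^2$, and hence from $\ell^{r'}$ to $\ell^r$.
\end{proof}

\appendix
\section{Oscillatory integrals and the proof of Proposition \ref{osc}}\label{app}

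We say that a real smooth function $f$ has \emph{stable decay $\kappa$} at $z\in\R^n$ if there are a ball $U$ centred at $z$ and $N,\delta,C>0$ such that
\begin{equation}\label{stable}
\Big|\int e^{i\lambda(f+\psi)}a\,dx\Big|\leq C\lambda^{-\kappa}\|a\|_{C^N}
\end{equation}
for all $\lambda\geq1$, $a\in C_c^\infty(U)$ and real smooth $\psi$ with $\|\psi\|_{C^N}\leq\delta$. This notion does not depend on the coordinates, and at a non-critical point it holds for every $\kappa$. Suppose each member of a family of phases, compact in $C^\infty$, has stable decay $\kappa$ at every point of a compact set. Then (\ref{stable}) holds uniformly over the family for amplitudes supported in that set, by a covering argument in which nearby phases are absorbed into $\psi$.

We need stable decay $n/3$ for
\[
\Phi(x)=x_1^3+\dots+x_n^3 .
\]
For $n\leq2$ this is a simple singularity, and uniform estimates go back to Duistermaat \cite{D}. Linear perturbations of cubic phases in many variables are studied in \cite{G}. The idea of comparing uniform decay with a complex invariant of the singularity comes from the work of Arnold and Varchenko; see \cite[Chapters 6 and 13]{AGV}.

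\subsection{The minimal exponent}
Let $f$ be a nonconstant polynomial on $\C^n$ and $z\in\C^n$. Write the local Bernstein--Sato polynomial of $f-f(z)$ at $z$ as $(s+1)\tilde b(s)$. The minimal exponent $\ta_z(f)$ is the smallest root of $\tilde b(-s)$, and it is $\infty$ if $z$ is not critical. We use the following known facts.
\begin{enumerate}
\item[(E1)] If $Y\ni z$ is an affine subspace on which $f$ is nonconstant, then $\ta_z(f)\geq\ta_z(f|_Y)$ \cite[Theorem E(1)]{MP}.
\item[(E2)] For polynomials of bounded degree, $\ta_z(f)$ is lower semicontinuous in $(z,f)$ \cite[Theorem E(2)]{MP}.
\item[(E3)] At an isolated critical point, $\ta_z(f)$ is the smallest spectral number of the singularity (see \cite{SS} and \cite[Chapter 13]{AGV}). For such points it is therefore additive under sums of functions of separate variables. If it is an integer $m$, then $\operatorname{Gr}_F^{n-m}H^{n-1}(M_z)\neq0$, where $M_z$ is the Milnor fibre and $F$ is the Hodge filtration of \cite{St}.
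\end{enumerate}
In one variable, $\ta_0(x^j)=1/j$ for $j\geq2$, so $\ta_0(\Phi)=n/3$.

The first lemma is essentially due to Malgrange \cite{Ma}. We include a proof because we need it for non-isolated critical points.

\begin{lem}\label{bern}
Let $G$ be a real polynomial and $a\in C_c^\infty(\R^n)$. If $\ta_z(G)>\kappa$ for all $z\in\supp a$, then $I_a(\lambda):=\int e^{i\lambda G}a\,dx=O(\lambda^{-\kappa})$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
We may work in a small neighbourhood of a critical point $z$, with $G(z)=0$. By \cite[Theorem 6.3]{AGV}, $I_a$ has an asymptotic expansion in terms $\lambda^{-\nu}(\log\lambda)^j$, where $j<n$ and $\nu$ runs through finitely many arithmetic progressions of positive numbers independent of $a$. It can be differentiated termwise, since $I_a'=iI_{Ga}$. Let $\nu_0$ be the least exponent which occurs for some $a$. If there is none, the claim is clear.

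Near $z$ we have Bernstein's equation $P(s)G^{s+1}=(s+1)\tilde b(s)G^s$, where $P(s)$ is a differential operator depending polynomially on $s$. Comparing power series in $\lambda$, and using $P(-1)1=0$, we find
\[
\tilde b(\lambda\partial_\lambda)e^{i\lambda G}=P(\lambda\partial_\lambda)\big((i\lambda)^{-1}e^{i\lambda G}\big).
\]
After integration by parts in $x$, it follows that $\tilde b(\lambda\partial_\lambda)I_a$ is a finite sum of terms $(\lambda\partial_\lambda)^l(\lambda^{-1}I_{a_l})$. These involve only exponents $\nu\geq\nu_0+1$. The term $\lambda^{-\nu_0}(\log\lambda)^j$ with the largest $j$ shows that $\tilde b(-\nu_0)=0$. Hence $\nu_0\geq\ta_z(G)>\kappa$.
\end{proof}

\begin{lem}\label{moment}
Let $f$ be a real polynomial and $z\in\R^n$ a critical point of $f$ which is isolated in $\C^n$. Then $f$ has stable decay $\kappa$ at $z$ for every $\kappa<\ta_z(f)$.
\end{lem}

\begin{proof}
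Fix $\kappa<\kappa_1<\kappa_2<\ta_z(f)$. Choose $\theta\in(0,1)$ with $n\theta\leq\kappa_1-\kappa$, and an integer $D\geq1/\theta$.

\underline{Step 1}: Polynomial perturbations. Let $f_s=f+\sum_{|\beta|\leq D}s_\beta x^\beta$, where $s=(s_\beta)\in\R^J$. There are a ball $U'$ centred at $z$ and $\delta_1>0$ such that, for $|s|\leq3\delta_1$, the critical points of $f_s$ in $U'$ are isolated in $\C^n$ and, by (E2), have minimal exponent greater than $\kappa_2$. Take a real $a_0\in C_c^\infty(U')$ equal to $1$ on a smaller concentric ball $U$, and put
\[
I(\lambda,s)=\int e^{i\lambda f_s}a_0\,dx .
\]
Let $\zeta\geq0$ be smooth, supported in $|s|\leq3\delta_1$ and equal to $1$ for $|s|\leq2\delta_1$. For an integer $m\geq1$, the moment $\int|I(\lambda,s)|^{2m}\zeta(s)\,ds$ is an oscillatory integral with the phase
\[
G(x^1,\dots,x^{2m},s)=\sum_{j=1}^m\big(f_s(x^j)-f_s(x^{m+j})\big).
\]
Restricting to fixed $s$, we see from (E1) and (E3) that $G$ has minimal exponent greater than $2m\kappa_2$ on the support of the amplitude. By Lemma \ref{bern}, the moment is $O(\lambda^{-2m\kappa_2})$.

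Let $|s_0|\leq\delta_1$ and $M=|I(\lambda,s_0)|$. Since $M\leq C$ and $|\nabla_sI|\leq C\lambda$, we have $|I|\geq M/2$ on a ball of radius $c'M/\lambda\leq\delta_1$ about $s_0$. Thus $M^{2m+J}\leq C_m\lambda^{J-2m\kappa_2}$. Taking $m$ large, we obtain
\begin{equation}\label{poly}
|I(\lambda,s)|\leq C\lambda^{-\kappa_1},\qquad|s|\leq\delta_1.
\end{equation}

\underline{Step 2}: Smooth perturbations. Let $h=\lambda^{-\theta}$. By a partition of unity, we split $a\in C_c^\infty(U)$ into $O(h^{-n})$ pieces supported in balls of radius $h$. Consider a piece $a_1$ with centre $x_1$, and let $T$ be the Taylor polynomial of $\psi$ of degree $D$ at $x_1$. Since $\lambda h^{D+1}\leq1$, we have
\[
a_1e^{i\lambda(\psi-T)}=a_0(x)\,g\Big(\frac{x-x_1}h\Big),
\]
where $g$ is supported in the unit ball and $\|g\|_{C^N}\leq C\|a\|_{C^N}$, provided that $N>D$ and $\|\psi\|_{C^N}\leq1$.

Write $g(x)=\int\hat g(\eta)e^{i\eta\cdot x}d\eta$. If $|\eta|\leq\delta_1\lambda h/2$ and $\|\psi\|_{C^N}$ is small, the phase $f+T+\eta\cdot x/(\lambda h)$ is covered by (\ref{poly}). The integral of $|\hat g|$ over the other $\eta$ is $O((\lambda h)^{n-N})\|a\|_{C^N}$. For large $N$, each piece therefore contributes $O(\lambda^{-\kappa_1})\|a\|_{C^N}$. As $h^{-n}\lambda^{-\kappa_1}\leq\lambda^{-\kappa}$, the lemma follows.
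\end{proof}

\subsection{The cubic phase}
Lemma \ref{moment} gives every rate below $n/3$ for $\Phi$. To reach $n/3$, which is needed for equality in (\ref{adm}), we use the following strict inequality.

\begin{lem}\label{strict}
If $Q\neq0$ is a quadratic form on $\C^n$, then $\ta_0(\Phi+Q)>n/3$.
\end{lem}

\begin{proof}
The polynomial $f=\Phi+Q$ has finitely many critical points, because $\nabla\Phi$ vanishes only at $0$. Since $\Phi+\varepsilon Q=\varepsilon^3f(\cdot/\varepsilon)$, (E2) gives $\ta_0(f)\geq n/3$. Suppose that equality holds. Adding cubes of new variables and using (E3), we may assume $n=3m$ with an integer $m\geq2$. Then $F^{2m}H^{n-1}(M_0)\neq0$.

We recall Griffiths' theorem \cite{Gr}, \cite[Chapter 6]{Vo}. For a smooth cubic hypersurface in $\mathbb P^l$, the primitive cohomology of type $(l-1-j,j)$ is the part of degree $3(j+1)-(l+1)$ of the Jacobian ring. Moreover, the derivative of the Hodge filtration along a deformation of the equation is given, up to nonzero constants, by multiplication in this ring.

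Let $X_t=\{x_0Q+\Phi=tx_0^3\}\subset\mathbb P^n$ and $X=X_0$. These cubics are smooth along $x_0=0$, and $X_t$ is smooth for small $t\neq0$. There is an exact sequence of mixed Hodge structures \cite{St}
\[
H^{n-1}_{\lim}(X_t)\longrightarrow\bigoplus_{z\in\operatorname{Sing}X}H^{n-1}(M_z)\longrightarrow H^n(X).
\]
By Griffiths' theorem $F^{2m}H^{n-1}(X_t)=0$, and the limit filtration has the same dimensions. Morphisms of mixed Hodge structures are strict for $F$, so
\begin{equation}\label{FX}
F^{2m}H^n(X)\neq0 .
\end{equation}

For a small linear form $L$ on $\C^n$, the section $Y_L=X\cap\{x_0=L(x)\}$ is the smooth cubic $\{\Phi+LQ=0\}\subset\mathbb P^{n-1}$, and $X$ is smooth along it. The Gysin morphism
\[
\iota_L:H^{n-2}(Y_L)(-1)\longrightarrow H^n(X)
\]
is surjective, since $X\setminus Y_L$ is affine of dimension $n-1$ and hence $H^n(X\setminus Y_L)=0$. By Griffiths' theorem, $\Omega_L:=F^{2m-1}H^{n-2}(Y_L)$ is a line in the primitive cohomology, corresponding to the constants in the Jacobian ring. By strictness and (\ref{FX}), $\iota_L$ maps $\Omega_L$ isomorphically onto $F^{2m}H^n(X)$, which does not depend on $L$.

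Let $K_L$ be the kernel of $\iota_L$ in the primitive cohomology. It is a Hodge substructure which does not contain $\Omega_L$, and it is flat for the Gauss--Manin connection. Its orthogonal complement $K_L^\perp$ for the polarization is then flat, contains $\Omega_L$, and is mapped injectively by the flat map $\iota_L$. Therefore the line $\Omega_L$ is flat.

Differentiating at $L=0$, we conclude from Griffiths' theorem that $x_iQ$ lies in the Jacobian ideal $(x_1^2,\dots,x_n^2)$ for every $i$. As $n\geq3$, this forces $Q=\sum q_jx_j^2$. But then (E3) gives $\ta_0(f)=\frac n3+\frac16\#\{j\mid q_j\neq0\}>\frac n3$, a contradiction.
\end{proof}

\begin{lem}\label{cubic}
$\Phi$ has stable decay $n/3$ at $0$.
\end{lem}

\begin{proof}
Let $\|\psi\|_{C^N}\leq\delta$, with $N$ large and $\delta$ small, and let $\|a\|_{C^N}\leq1$. By the contraction principle, the equations $6x_j+\partial_j^2\psi(x)=0$, $1\leq j\leq n$, have a solution of size $O(\delta)$. We move it to the origin. Up to a constant, the phase becomes
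\[
\Phi+Q+L+\psi_3 .
\]
Here $L$ is linear, $Q$ is a quadratic form without diagonal terms, and their coefficient norms $|L|,|Q|$ are $O(\delta)$. The function $\psi_3$ is $O(|x|^3)$, and its derivatives of orders $3,\dots,N$ are $O(\delta)$. We may assume $\supp a\subset\{|x|\leq1\}$. Set
\[
h=\max\{\lambda^{-1/3},|Q|,|L|^{1/2}\}\leq1 .
\]

For a large fixed $M$, the gradient of the phase is comparable to $|x|^2$ on $Mh\leq|x|\leq1$. After rescaling and $n$ integrations by parts, a smooth dyadic piece $|x|\sim\varrho\geq Mh$ contributes $O(\varrho^n(\lambda\varrho^3)^{-n})$. These contributions add up to $O(\lambda^{-n/3})$.

There remains a piece supported in $|x|\leq2Mh$. If $h=\lambda^{-1/3}$, we bound it by its volume. Otherwise we replace $x$ by $hx$. The large parameter becomes $\lambda h^3$, and the phase becomes
\[
\Phi+Q'+L'+h^{-3}\psi_3(h\,\cdot),\qquad\max\{|Q'|,|L'|\}=1 .
\]
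The last term is $O(\delta)$ in $C^N(\{|x|\leq3M\})$, and the polynomials $f=\Phi+Q'+L'$, with $Q'$ free of diagonal terms, form a compact family. At a critical point $z$ of $f$ we have
\[
f(z+x)=f(z)+\Phi(x)+Q''(x),\qquad Q''=Q'+3\sum_jz_jx_j^2 .
\]
If $Q''=0$, then $z=0$ and $Q'=0$, and hence $L'=0$, which is excluded. By Lemmas \ref{strict} and \ref{moment}, every $f$ in the family has stable decay $n/3$ at every point. For small $\delta$, the remaining piece is thus $O(h^n(\lambda h^3)^{-n/3})=O(\lambda^{-n/3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Put $w=x/t$. If $|w|$ is large, integration by parts gives the estimate. By compactness, it remains to show that for each $w\in\R^d$ the phase $w\cdot\xi-h_0(\xi)$ has stable decay $\sigma(\Gamma)$ at each of its critical points $\xi^0\in h_0^{-1}(\Gamma)$.

This phase is a sum of functions of one variable. The $j$-th has nonzero second derivative at $\xi_j^0$ if $\cos\xi_j^0\neq0$, and nonzero third derivative otherwise. In suitable local coordinates $(x',x'')\in\R^n\times\R^{d-n}$, with $n\leq k(\Gamma)$, the phase therefore equals $\Phi(x')+q(x'')$ up to a constant, where $q$ is a nondegenerate quadratic form.

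Add a small perturbation and apply stationary phase in $x''$, with $x'$ as a parameter. The integral takes the form
\[
t^{-\frac{d-n}2}\int e^{it(\Phi(x')+\psi_1(x'))}a_1(x',t)\,dx' .
\]
For any given $N_1$, if $N$ is large and $\delta$ is small enough, $\psi_1$ is as small as we wish in $C^{N_1}$ and $\|a_1(\cdot,t)\|_{C^{N_1}}\leq C\|a\|_{C^N}$. Lemma \ref{cubic} now gives the decay rate $\frac{d-n}2+\frac n3=\frac d2-\frac n6\geq\sigma(\Gamma)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.\ II}, Birkh\"auser, 1988.
\bibitem{BT} J.-M. Bouclet, N. Tzvetkov, On global Strichartz estimates for non-trapping metrics, J. Funct. Anal. 254 (2008).
\bibitem{BS} A. Boutet de Monvel, J. Sahbani, On the spectral properties of discrete Schr\"odinger operators: the multi-dimensional case, Rev. Math. Phys. 11 (1999).
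\bibitem{BM} V. S. Buslaev, V. B. Matveev, Wave operators for the Schr\"odinger equation with a slowly decreasing potential, Theoret. and Math. Phys. 2 (1970).
\bibitem{CHY} Yanhong Chen, S. Huang, X. Yao, Threshold resolvent expansions and dispersive estimates for two-dimensional discrete Schr\"odinger operators, arXiv:2612.50082.
\bibitem{C} Yuda Chen, Uniform resolvent estimates for the discrete Schr\"odinger operator in higher dimensions, arXiv:2608.25458.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{D} J. J. Duistermaat, Oscillatory integrals, Lagrange immersions and unfolding of singularities, Comm. Pure Appl. Math. 27 (1974).
\bibitem{EKT} I. Egorova, E. Kopylova, G. Teschl, Dispersion estimates for one-dimensional discrete Schr\"odinger and wave equations, J. Spectr. Theory 5 (2015).
\bibitem{G} P. T. Gressman, Uniform estimates for cubic oscillatory integrals, arXiv:0707.2557.
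\bibitem{Gr} P. A. Griffiths, On the periods of certain rational integrals I, II, Ann. of Math. 90 (1969).
\bibitem{HZ} A. Hassell, J. Zhang, Global-in-time Strichartz estimates on nontrapping, asymptotically conic manifolds, Anal. PDE 9 (2016).
\bibitem{HS} I. Herbst, E. Skibsted, Time-dependent approach to radiation conditions, Duke Math. J. 64 (1991).
\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer, Minimal escape velocities, Comm. Partial Differential Equations 24 (1999).
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KY} H. Kitada, K. Yajima, A scattering theory for time-dependent long-range potentials, Duke Math. J. 49 (1982).
\bibitem{Ma} B. Malgrange, Int\'egrales asymptotiques et monodromie, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru, Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations, J. Funct. Anal. 255 (2008).
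\bibitem{Mi} H. Mizutani, Strichartz estimates for Schr\"odinger equations with slowly decaying potentials, J. Funct. Anal. 279 (2020).
\bibitem{MR} Z. Muminov, M. Ruziboev, Stability of the sharp dispersive decay for discrete Schr\"odinger operators on the lattice $\Z^d$, $d\geq3$, arXiv:2612.46349.
\bibitem{MP} M. Musta\c{t}\u{a}, M. Popa, Hodge ideals for $\mathbb Q$-divisors, $V$-filtration, and minimal exponent, Forum Math. Sigma 8 (2020).
\bibitem{N} S. Nakamura, Modified wave operators for discrete Schr\"odinger operators with long-range perturbations, J. Math. Phys. 55 (2014).
\bibitem{PS} D. E. Pelinovsky, A. Stefanov, On the spectral theory and dispersive estimates for a discrete Schr\"odinger equation in one dimension, J. Math. Phys. 49 (2008).
\bibitem{SS} J. Scherk, J. H. M. Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre, Math. Ann. 271 (1985).
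\bibitem{St} J. H. M. Steenbrink, Mixed Hodge structure on the vanishing cohomology, in \emph{Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977.
\bibitem{SK} A. Stefanov, P. G. Kevrekidis, Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations, Nonlinearity 18 (2005).
\bibitem{T} Y. Tadano, Long-range scattering for discrete Schr\"odinger operators, Ann. Henri Poincar\'e 20 (2019).
\bibitem{TT} Y. Tadano, K. Taira, Uniform bounds of discrete Birman--Schwinger operators, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{V} A. N. Varchenko, Newton polyhedra and estimation of oscillating integrals, Funct. Anal. Appl. 10 (1976).
\bibitem{Vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
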